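\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Arithmetic effects in geometric discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\cE(N,C)$ be the least mean square discrepancy of $N$ points in the torus with respect to translated and dilated copies of a planar convex body $C$. The known sharp estimates read the order of growth of $\cE(N,C)$ from the chords or the curvature of $\partial C$. We show that this cannot be done in general. There are two convex curves of equal length, whose curvature measures differ by a factor arbitrarily close to $1$, for which the orders are $N^{1/3+o(1)}$ and $N^{2/5+o(1)}$. More precisely, $1/3$ is the smallest exponent among bodies of positive affine perimeter, whereas a small random bending of any such centrally symmetric body almost surely has exponent at least $2/5$. We prove that the second bound is out of reach of the Cassels--Montgomery method, and of every positive definite auxiliary function. We obtain it by a sampling argument. The same argument gives two $\mathcal C^1$-diffeomorphic Cantor sets of directions, one with logarithmic and one with polynomial directional discrepancy.
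\end{abstract}

\tableofcontents

\section{Introduction}

Let $\T^2=\R^2/\Z^2$, and let $\cP$ be a configuration of $N\ge2$ points in $\T^2$, with repetitions allowed. Its discrepancy with respect to a bounded measurable set $C\subset\R^2$ is
\[
\cD(\cP,C)=\sum_{p\in\cP}\sum_{n\in\Z^2}\mathbf 1_C(p+n)-N|C|.
\]

\begin{defn}
For a planar convex body $C$, the \emph{homothetic quadratic discrepancy} and its optimal value are
\[
\cD_2(\cP,C)=\int_0^1\!\int_{\T^2}|\cD(\cP,\tau+\delta C)|^2\,d\tau\,d\delta,
\qquad
\cE(N,C)=\inf_{\#\cP=N}\cD_2(\cP,C).
\]
\end{defn}

We write $f\lesssim g$ if $f\le cg$ for some constant $c$, and $f\approx g$ if also $g\lesssim f$. Constants may depend on the bodies and on the fixed small parameters, but never on $N$ or $\cP$.

The basic problem is to find how the shape of $C$ governs the growth of $\cE(N,C)$. For polygons the answer is contained in \cite{Beck,BC,Drmota}.

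\begin{thm}[Beck, Chen, Drmota]
If $C$ is a convex polygon, then $\cE(N,C)\approx\log N$.
\end{thm}

Curved boundaries were treated in \cite{BT}.

\begin{thm}[Brandolini--Travaglini]
If $\partial C$ is $\mathcal C^2$, then $\cE(N,C)\approx N^{1/2}$. If $\partial C$ is piecewise $\mathcal C^2$ and $C$ is not a polygon, then $\cE(N,C)\gtrsim N^{2/5}$, and the exponent $2/5$ is sharp.
\end{thm}

The same paper produces every exponent between $2/5$ and $1/2$, and \cite{BBM} contains a higher-dimensional counterpart of the exponent $2/5$. Beretti \cite{Ber26} built bodies whose exponent oscillates in a prescribed way, and showed that oscillation is typical in the sense of Baire. In these works the exponent is dictated by the lengths of the chords of $C$ near its boundary. Indeed, the chords determine, up to constants, the weight
\[
w_C(\xi)=\int_0^1|\widehat{\mathbf 1}_{\delta C}(\xi)|^2\,d\delta
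\]
through which $C$ enters the problem. One would therefore hope for a formula for the order of $\cE(N,C)$, valid for every convex body, in terms of chords or curvature. We show that no such formula can be stable under bi-Lipschitz changes of the normal angle.

Let $\Sp=\R/\pi\Z$ be the circle of directions. For $E\subset\Sp$, let $S_C(E)$ be the length of the part of $\partial C$ whose normal line has direction in $E$. A centrally symmetric body is determined by $S_C$ up to translation, and every finite measure on $\Sp$ whose support has at least two points arises from such a body. The affine perimeter $\int_{\partial C}\kappa^{1/3}\,ds$ is positive exactly when $S_C$ has a non-zero absolutely continuous part (see \cite{Sch} for these facts).

\begin{defn}
Let $0<\varepsilon\le1/2$. An \emph{$\varepsilon$-bending} is a Lipschitz homeomorphism $\phi$ of $\Sp$ with $|\phi'-1|\le\varepsilon$ almost everywhere. If $C$ is centrally symmetric, $C_\phi$ denotes the centrally symmetric body with $S_{C_\phi}=\phi_*S_C$.
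\end{defn}

Thus $\partial C_\phi$ consists of the same arcs as $\partial C$, with the same lengths, and the total curvature of each arc is changed by a factor between $1-\varepsilon$ and $1+\varepsilon$. The short chords and the weights of the two bodies are comparable in corresponding directions; see \eqref{eq:same}. Our main result is the following.

\begin{thm}\label{main}
There is a centrally symmetric convex body $C^*$ such that, for every $\varepsilon\in(0,1/2]$, some $\varepsilon$-bending $\phi$ of class $\mathcal C^1$ satisfies
\[
\cE(N,C^*)=N^{1/3+o(1)}\qquad\text{and}\qquad\cE(N,C^*_\phi)=N^{2/5+o(1)}.
\]
\end{thm}

This follows from two general results, which explain both exponents.

\begin{thm}\label{third}
Every planar convex body $C$ of positive affine perimeter satisfies $\cE(N,C)\gtrsim N^{1/3}$. There is a centrally symmetric body $C^*$ of positive affine perimeter, with corners, such that $\cE(N,C^*)\lesssim N^{1/3}\log^{4/3}N$.
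\end{thm}

For such bodies, Beck's general bound in terms of inscribed polygons \cite{Beck} corresponds to the exponent $1/4$.

We now introduce random bendings. Fix a smooth function $\chi\colon\R\to[0,1]$ that equals $1$ on $[0,1]$ and is supported in $(-1,2)$. For $j\ge2$ put $\ell_j=\pi2^{-j}$, and let $\mathcal I_j$ be the partition of $\Sp$ into the arcs $I=[b\ell_j,(b+1)\ell_j)$. Let $\chi_I$ be the periodization of $\chi(\theta/\ell_j-b)$. The \emph{random $\varepsilon$-bending} is
\begin{equation}\label{eq:random}
\phi(\theta)=\theta+c_\chi\,\varepsilon\sum_{j\ge2}\frac{\ell_j}{j^2}\sum_{I\in\mathcal I_j}s_I\chi_I(\theta),
\end{equation}
where the $s_I$ are independent and uniform in $[-1,1]$. The constant $c_\chi\le1$ is chosen so that $\|\phi-\mathrm{id}\|_{\mathcal C^1}\le\varepsilon$ for all values of the $s_I$.

\begin{thm}\label{fifths}
Let $C$ be a centrally symmetric convex body of positive affine perimeter, and let $\phi$ be the random $\varepsilon$-bending. Almost surely,
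\[
\cE(N,C_\phi)\ge N^{2/5-o(1)}.
\]
If $C$ has a corner, then almost surely $\cE(N,C_\phi)=N^{2/5+o(1)}$.
\end{thm}

The body $C^*$ has a corner at every rational direction, and this makes the square grid nearly optimal. Bending moves the corners. The difficulty is to prove that no configuration at all, lattice or not, can exploit their new positions.

The usual tool for lower bounds cannot do this. Write $e(x)=e^{2\pi ix}$. Suppose that $f\colon\Z^2\to\R$ is summable, that $f\le w_C$ away from the origin, and that $F(x)=\sum_mf(m)e(m\cdot x)$ is non-negative. Then, by \eqref{eq:parseval} below,
\[
\cD_2(\cP,C)\ge\sum_{p,q\in\cP}F(p-q)-N^2f(0)\ge NF(0)-N^2f(0).
\]
Let $\mathcal L(N,C)$ be the supremum of the right-hand side over all such $f$. This is Delsarte's linear programming bound; see \cite{Nagel} for its use in discrepancy. The argument of Cassels \cite{Cas} and Montgomery \cite{Mon}, as applied in \cite{BT,BM,Ber24,Ber26}, amounts to a particular choice of $f$.

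\begin{thm}\label{lp}
Every $\varepsilon$-bending $\phi$ satisfies $\mathcal L(N,C^*_\phi)\le N^{1/3+o(1)}$.
\end{thm}

So for the random bending of $C^*$ the linear programming bound falls short by a power of $N$. We go beyond it by approximating the configuration with a random sample, so small that one can take a union bound over all samples. This is Maurey's empirical method, used for restricted isometries by Rudelson and Vershynin \cite{RV}. The use of a sample of square-root size to detect pairs goes back to Katz and Trevisan \cite{KT}.

The method also applies to directional discrepancy. For $\Omega\subset\Sp$, let
\[
D_\Omega(N)=\inf_{\#\cP=N}\ \sup_Q|\cD(\cP,Q)|,
\]
where $Q$ ranges over the rectangles of diameter at most $1$ with a side in a direction of $\Omega$. Bilyk, Ma, Pipher and Spencer \cite{BMPS} gave upper bounds for thin sets $\Omega$ through Diophantine approximation, an idea that also underlies our body $C^*$. Bilyk and Mastrianni \cite{BM} proved $D_\Omega(N)\gtrsim N^{1/5}$ for intervals. They raised the broader question of how $D_\Omega$ depends on the geometry of $\Omega$, in particular for Cantor sets. Again, metric geometry does not decide.

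\begin{thm}\label{dir}
Let $\phi$ be the random $\varepsilon$-bending. For every $\delta>0$ there is $s<1$ such that, if $\Omega$ has lower Minkowski dimension greater than $s$, then almost surely
\[
D_{\phi(\Omega)}(N)\gtrsim N^{1/8-\delta}.
\]
Among these sets there are Cantor sets of dimension less than $1$ with $D_\Omega(N)\lesssim\log N$.
\end{thm}

We do not claim that the exponent $1/8$ is sharp, and we have no explicit example of the bending in Theorem~\ref{main}.

Section~\ref{S2} proves Theorem~\ref{third} and the upper bound in Theorem~\ref{fifths}. Section~\ref{S3} contains the sampling argument and completes the proofs of Theorems~\ref{main}, \ref{fifths} and~\ref{dir}. It also shows that most bendings of $C^*$, in the sense of Baire, oscillate between the two exponents. Theorem~\ref{lp} is proved in Section~\ref{S4}. Two elementary lemmas are proved in the Appendix.

\section{The deterministic method}\label{S2}

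\subsection{Chords and Fourier estimates}

Let $u(\theta)=(\cos\theta,\sin\theta)$, let $B(r)$ be the closed disc of radius $r$ about the origin, and regard $\arg m$ as an element of $\Sp$. For a finite positive measure $\mu$ on $\T^2$, put
\[
\sigma(E)=\sum_{m\in E\cap\Z^2}|\widehat\mu(m)|^2,\qquad T(r)=\sigma(B(r)).
\]
If $\mu$ is the uniform probability measure on $\cP$, Parseval's identity gives
\begin{equation}\label{eq:parseval}
\cD_2(\cP,C)=N^2\sum_{m\ne0}|\widehat\mu(m)|^2\,w_C(m).
\end{equation}

Let $K_C(\theta,\lambda)$ be the chord $\{x\in C: x\cdot u(\theta)=\min_{y\in C}y\cdot u(\theta)+\lambda\}$. Let $\gamma_C(\theta,\lambda)$ be the larger of the lengths of $K_C(\theta,\lambda)$ and $K_C(\theta+\pi,\lambda)$. We quote the following from \cite[Lem.~3.3]{Ber24}; it rests on work of Podkorytov and on \cite{BT}.

\begin{lem}\label{chord}
For every planar convex body $C$ there is $r_C$ such that, for all $\theta$ and all $r\ge r_C$,
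\[
w_C(ru(\theta))\approx r^{-2}\gamma_C(\theta,1/r)^2 .
\]
\end{lem}

We use it in the next form, proved in the Appendix.

\begin{lem}\label{weight}
Let $\Lambda(t)=S_C([\theta-t,\theta+t])$. For all $\theta$, all $r\ge1$ and all $0<t\le\pi/2$,
\[
\min\Big\{\Lambda(t),\frac1{rt}\Big\}\lesssim r\,w_C(ru(\theta))^{1/2}\lesssim\Lambda(t)+\frac1{rt}.
\]
\end{lem}

We record four consequences.

\smallskip
(a) Taking $t=\pi/2$ gives $w_C(m)\gtrsim|m|^{-4}$ for $m\ne0$.

\smallskip
(b) If $S_C$ vanishes within distance $t$ of $\arg m$, then $w_C(m)\lesssim|m|^{-4}t^{-2}$. If $S_C$ has bounded density, then the choice $t=|m|^{-1/2}$ gives $w_C(m)\lesssim|m|^{-3}$ for all $m\ne0$.

\smallskip
(c) Suppose that $C$ has positive affine perimeter. By Lebesgue's differentiation theorem, there are $c>0$ and a compact set $G_C$ of positive measure such that $S_C([\theta-t,\theta+t])\ge ct$ for $\theta\in G_C$ and $0<t\le\pi/2$. Then, for $m\ne0$ and $t>0$,
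\begin{equation}\label{eq:near}
\dist(\arg m,G_C)\le t\quad\Longrightarrow\quad w_C(m)\gtrsim\min\{|m|^{-3},\,|m|^{-4}t^{-2}\}.
\end{equation}
To see this, apply Lemma~\ref{weight} with $2\max\{t,|m|^{-1/2}\}$ in place of $t$, or use (a) if that number exceeds $\pi/2$. For a bending $\phi$ we may take $G_{C_\phi}=\phi(G_C)$.

\smallskip
(d) For large $r$, let $t_*$ be the least $t$ with $t\Lambda(t)\ge1/r$. Lemma~\ref{weight}, applied at $t_*$ and at $t_*/2$, gives $w_C(ru(\theta))\approx r^{-4}t_*^{-2}$. A bending changes $t_*$ by a factor of at most $2$. Hence, for all $\theta$ and all large $r$,
\begin{equation}\label{eq:same}
w_{C_\phi}\big(ru(\phi(\theta))\big)\approx w_C(ru(\theta)),\qquad
\gamma_{C_\phi}(\phi(\theta),1/r)\approx\gamma_C(\theta,1/r).
\end{equation}

We also need a version of the Cassels--Montgomery lemma, proved in the Appendix.

\begin{lem}\label{CM}
Let $\mathcal R$ be a closed rectangle centred at the origin. For every finite positive measure $\mu$ and every $\xi\in\R^2$, we have $\sigma(\xi+\frac12\mathcal R)\le4\sigma(\mathcal R)$. If $\mu$ is the uniform probability measure on $N$ points, then $\sigma(\mathcal R)\ge|\mathcal R|/(4N)$.
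\end{lem}

Given $0<Y\le R$, let $\mathcal R_\theta$ be the centred rectangle with half-side $R$ in the direction $\theta$ and other half-side $Y$. Covering discs by translates of rectangles, we deduce from Lemma~\ref{CM} that
\begin{equation}\label{eq:double}
T(2r)\lesssim T(r),\qquad \sigma(\mathcal R_\theta)\gtrsim\frac YR\,T(R),
\end{equation}
and that $T(r)\gtrsim r^2/N$ in the case of $N$ points. Elementary geometry gives
\begin{equation}\label{eq:rect}
\big|\{\theta\in\Sp:m\in\mathcal R_\theta\}\big|\lesssim\frac Y{|m|+Y},
\qquad
0\ne m\in\mathcal R_\theta\ \Longrightarrow\ \dist(\arg m,\theta)\le\frac{2Y}{|m|}.
\end{equation}
The constants in \eqref{eq:double} and \eqref{eq:rect} are absolute.

\subsection{Lower bound}

We prove the first assertion of Theorem~\ref{third} by averaging over rotated rectangles, as in \cite{BT}. Take $R=(2N)^{2/3}$ and $Y=R^{1/2}$. Lemma~\ref{CM} gives $\sigma(\mathcal R_\theta\setminus\{0\})\ge1$ for every $\theta$. Integrating over $G_C$,
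\[
|G_C|\le\sum_{m\ne0}|\widehat\mu(m)|^2\,\big|\{\theta\in G_C:m\in\mathcal R_\theta\}\big|.
\]
A frequency $m$ that contributes satisfies $|m|\le2R$ and $\dist(\arg m,G_C)\le2R^{1/2}/|m|$. So $w_C(m)\gtrsim|m|^{-2}R^{-1}$ by \eqref{eq:near}. By \eqref{eq:rect}, its coefficient in the sum is $\lesssim R^{1/2}/|m|\lesssim R^{5/2}w_C(m)$. Therefore $\cD_2(\cP,C)\gtrsim N^2R^{-5/2}\approx N^{1/3}$.

\subsection{Upper bounds}\label{upper}

We use twice the fact that $\cD_2^{1/2}$ is subadditive under unions of configurations.

\medskip
\noindent\emph{The body $C^*$.} For $k\in\Z^2\setminus\{0\}$, put
\[
\rho(k)=\frac{c_0}{|k|^2\log^2(2+|k|)},
\]
with $c_0$ so small that $\sum_k2\rho(k)<1$. Remove from $\Sp$ the open arcs with centre $\arg k$ and half-length $\rho(k)$. What remains is a set $\Omega^*$ of positive measure. Let $C^*$ be the centrally symmetric body with $dS_{C^*}=\mathbf 1_{\Omega^*}\,d\theta$. It has positive affine perimeter, and each removed arc lies in the normal cone of a corner.

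Let $\cP$ be the grid $n^{-1}\Z^2/\Z^2$. By \eqref{eq:parseval} and (b),
\[
\cD_2(\cP,C^*)=n^4\sum_{k\ne0}w_{C^*}(nk)\lesssim\sum_{k\ne0}\min\{n|k|^{-3},\,\log^4(2+|k|)\}.
\]
Splitting the sum at $|k|=n^{1/3}\log^{-4/3}(2n)$ gives the bound $n^{2/3}\log^{4/3}(2n)$. Every $N$ is a sum of four squares, so $\cE(N,C^*)\lesssim N^{1/3}\log^{4/3}N$. This completes the proof of Theorem~\ref{third}.

\medskip
\noindent\emph{Bodies with a corner.} We show that
\begin{equation}\label{eq:corner}
\cE(N,C)\lesssim N^{2/5}\quad\text{whenever $S_C$ vanishes on an open arc.}
\end{equation}
This covers every bending of a centrally symmetric body with a corner. The construction is a randomized form of the rectangular grids of \cite{BT}.

Since $\cE$ is invariant under $SL_2(\Z)$, we may assume that the arc contains the vertical direction. Then $w_C(0,m_2)\lesssim m_2^{-4}$ by (b). Horizontal sections of $C$ are intervals, so Parseval's identity in the second variable gives $\sum_{m_2}w_C(m_1,m_2)\lesssim m_1^{-2}$ for $m_1\ne0$.

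Let $L=\lceil N^{2/5}\rceil$ and $J=\lfloor N/L\rfloor$. Take the points $((i+\omega_l)/J,\,l/L)$ with $0\le i<J$ and $0\le l<L$, where the $\omega_l$ are independent and uniform in $[0,1]$. Their exponential sum at $m$ vanishes unless $J\mid m_1$. If $m_1=0$, it equals $JL$ when $L\mid m_2$ and is zero otherwise. If $m_1$ is a non-zero multiple of $J$, its mean square is $J^2L$. So the expected value of $\cD_2$ is $\lesssim N^2L^{-4}+L\lesssim N^{2/5}$.

Fewer than $L$ points remain. If they are placed independently and uniformly, their expected $\cD_2$ is at most $L\sum_mw_C(m)\lesssim L$. This proves \eqref{eq:corner}.

\section{The probabilistic method}\label{S3}

Throughout this section $\varepsilon\in(0,1/2]$ and $\eta\in(0,1/100]$ are fixed. Until Subsection~\ref{most}, $\phi$ is the random bending \eqref{eq:random}.

\subsection{An uncertainty principle}

Let $H,Y\ge1$ be powers of two with $Y\le H^{1/\eta}$, and put
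\[
R=HY,\qquad M=H^\eta.
\]
Given a Borel set $G\subset\Sp$ and a finite positive measure $\mu$ on $\T^2$, define
\[
\mathcal A=\{m\in\Z^2:\ R/M<|m|\le2R,\ \arg m\in\phi(G)\},
\qquad
\Theta(\mu)=\sum_{|m|\le R/M}\frac R{|m|+Y}\,|\widehat\mu(m)|^2 .
\]
The next proposition says that a concentrated positive measure cannot keep its spectrum away from $\mathcal A$, unless much of that spectrum lies at low frequencies.

\begin{prop}\label{UP}
There is an absolute constant $c_1>0$ with the following property. Let $H$ be large in terms of $\varepsilon$ and $\eta$, and let $|G|\ge1/M$. Then, with probability at least $1-e^{-\sqrt H}$, every finite positive measure $\mu$ on $\T^2$ satisfies
\begin{equation}\label{eq:UP}
M^4\sigma(\mathcal A)\ge T(R)-\frac{\Theta(\mu)}{c_1|G|}-M^{60}Y^2\,|\widehat\mu(0)|^2 .
\end{equation}
\end{prop}

\begin{proof}
All implicit constants in this proof are absolute.

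\medskip
\noindent\emph{Step 1: independent blocks.} Choose $j$ so that $\ell=\ell_j$ satisfies $M^2/H\le\ell<2M^2/H$, and put $a=c_\chi\varepsilon\ell/j^2$. Since $j\lesssim\log H$, for large $H$ we have
\[
2M/H\le a\le\ell .
\]
Let $\mathcal I$ consist of every second arc of $\mathcal I_j$, with the parity chosen so that these arcs contain at least half of $G$. We condition on all the variables in \eqref{eq:random} other than $s_I$, $I\in\mathcal I$. Let $\phi_0$ be the map obtained by setting these $s_I$ to zero. Then $\frac12\le\phi_0'\le\frac32$, and $\phi=\phi_0+as_I$ on each $I\in\mathcal I$.

The sets $G_I=\phi_0(G\cap I)$ are disjoint. Each has measure at most $2\ell$, and their total measure is at least $|G|/4$. For $s\in[-1,1]$, put
\[
A_I(s)=\{m\in\Z^2:\ R/M<|m|\le2R,\ \arg m\in G_I+as\}.
\]
The sets $A_I(s_I)$ are disjoint subsets of $\mathcal A$, because $G_I+as_I=\phi(G\cap I)$.

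Let $\theta_I$ be the image under $\phi_0$ of the left endpoint of $I$. These directions are $\ell$-separated. Let $\mathcal B_I$ be the centred rectangle with half-side $4R$ in the direction $\theta_I$ and other half-side $12\ell R$. The set $G_I+as$ lies within $3\ell$ of $\theta_I$, so
\begin{equation}\label{eq:box}
A_I(s)\subset\tfrac12\mathcal B_I,\qquad \#A_I(s)\lesssim\ell R^2 .
\end{equation}

\medskip
\noindent\emph{Step 2: the good event.} Let $n=\lceil HM^{-17}\rceil$. A \emph{sample} is a list $x_1,\dots,x_n,y_1,\dots,y_n$ of points of $\T^2$. For a sample, put
\[
U_I(s)=\frac1{n^2}\sum_{i,k=1}^nF_{I,s}(x_i-y_k),
\qquad\text{where}\quad
F_{I,s}(x)=\sum_{m\in A_I(s)}e(m\cdot x).
\]
Since $A_I(s)=-A_I(s)$, the function $F_{I,s}$ is real and even. For $v>0$ let $[x]_v=\min\{\max\{x,0\},v\}$. We write $\langle\,\cdot\,\rangle$ for the mean over $s\in[-1,1]$.

Fix a sample and a number $v$. The variables $[U_I(s_I)]_v$ are independent and lie in $[0,v]$, and there are at most $\pi/\ell$ of them. By Hoeffding's inequality,
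\begin{equation}\label{eq:good}
\sum_{I\in\mathcal I}[U_I(s_I)]_v\ \ge\ \sum_{I\in\mathcal I}\big\langle[U_I]_v\big\rangle-M^{-7}v/\ell
\end{equation}
fails with probability at most $\exp(-HM^{-16}/\pi)$.

There are $R^{16n}$ samples in the grid $R^{-4}\Z^2/\Z^2$, and $O(\log R)$ integer powers of two in $[R^{-1},R^3]$. Moreover $n\log R=o(HM^{-16})$, because $\log R\le(1+1/\eta)\log H=o(M)$. Hence, with probability at least $1-e^{-\sqrt H}$, inequality \eqref{eq:good} holds for all these samples and all these values of $v$.

We fix such an outcome, and only now take a measure $\mu$. We may assume that $\mu$ is a probability measure and that the right-hand side of \eqref{eq:UP} is positive. Writing $T=T(R)$ and $\Theta=\Theta(\mu)$, we then have
\begin{equation}\label{eq:hyp}
\Theta\le c_1|G|\,T,\qquad T\ge M^{60}Y^2 .
\end{equation}
It suffices to prove that $\sigma(\mathcal A)\gtrsim M^{-3}T$. Put $X_I(s)=\sigma(A_I(s))$. Let $v$ be the power of two with $M^3\ell T\le v<2M^3\ell T$. Since $1\le T\lesssim R^2$, it lies in $[R^{-1},R^3]$.

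\medskip
\noindent\emph{Step 3: the mean value.} Every $\mathcal B_I$ lies in $B(5R)$. A frequency $m\in B(5R)$ belongs to $O(R/(|m|+Y))$ of these rectangles, because the $\theta_I$ are $\ell$-separated and $1/\ell\le R/Y$. So, by \eqref{eq:double} and \eqref{eq:hyp},
\begin{equation}\label{eq:boxes}
\sum_I\sigma(\mathcal B_I)\lesssim\Theta+M\,T(5R)\lesssim MT .
\end{equation}
Call $I$ \emph{light} if $\sigma(\mathcal B_I)\le v$. At most $O(M^{-2}/\ell)$ arcs are not light, and their sets $G_I$ have total measure $O(M^{-2})$. Since $|G|\ge1/M$, the union $G'$ of the light sets $G_I$ has measure at least $|G|/8$. For light $I$ we have $[X_I]_v=X_I$.

By \eqref{eq:rect}, every $m\in\mathcal R_\theta\setminus B(R/M)$ satisfies $\dist(\arg m,\theta)\le2M/H\le a$. Therefore
\begin{align*}
\langle X_I\rangle
&=\frac1{2a}\sum_{R/M<|m|\le2R}|\widehat\mu(m)|^2\,\big|G_I\cap[\arg m-a,\arg m+a]\big|\\
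&\ge\frac1{2a}\int_{G_I}\sigma\big(\mathcal R_\theta\setminus B(R/M)\big)\,d\theta .
\end{align*}
Now $\sigma(\mathcal R_\theta)\gtrsim T/H$ by \eqref{eq:double}, while \eqref{eq:rect} gives
\[
\int_{\Sp}\sigma\big(\mathcal R_\theta\cap B(R/M)\big)\,d\theta\lesssim\Theta/H\le c_1|G|\,T/H .
\]
If $c_1$ is small enough, summing over the light arcs yields
\begin{equation}\label{eq:mean}
\sum_I\big\langle[X_I]_v\big\rangle\gtrsim\frac{|G'|\,T}{aH}\gtrsim M^{-3}T .
\end{equation}

\medskip
\noindent\emph{Step 4: sampling.} Draw the $2n$ points of a sample independently from $\mu$. Fix $I$ and $s$, and abbreviate $A=A_I(s)$, $F=F_{I,s}$ and $v_I=\max\{v,\sigma(\mathcal B_I)\}$. The expectation of $U_I(s)$ over the sample is $X_I(s)$. Terms of $U_I(s)$ with no point in common are independent, so
\[
\operatorname{Var}U_I(s)\le\frac2n\int(F*\mu)^2\,d\mu+\frac1{n^2}\iint F(x-y)^2\,d\mu(x)\,d\mu(y).
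\]
By \eqref{eq:box}, both $A$ and $A-A$ lie in $\mathcal B_I$. Hence
\[
\iint F(x-y)^2\,d\mu(x)\,d\mu(y)=\sum_{m,m'\in A}|\widehat\mu(m-m')|^2\lesssim\ell R^2v_I,
\]
and the Cauchy--Schwarz inequality gives
\[
\int(F*\mu)^2\,d\mu\le\sum_{m,m'\in A}|\widehat\mu(m)|\,|\widehat\mu(m')|\,|\widehat\mu(m-m')|\lesssim v_I\,(\ell R^2v_I)^{1/2}.
\]
Thus $\operatorname{Var}U_I(s)\lesssim v_I^2(q+q^2)$, where, by \eqref{eq:hyp},
\[
q=\frac1n\Big(\frac{\ell R^2}v\Big)^{1/2}\le\frac{M^{17}}H\Big(\frac{R^2}{M^{63}Y^2}\Big)^{1/2}\le M^{-14}.
\]
So the expectation of $|U_I(s)-X_I(s)|$ is $O(M^{-7}v_I)$, uniformly in $s$. By \eqref{eq:boxes}, $\sum_Iv_I\lesssim M^3T$. Consequently, some sample satisfies
\begin{equation}\label{eq:sample}
\sum_I\big|U_I(s_I)-X_I(s_I)\big|+\sum_I\big\langle|U_I-X_I|\big\rangle\lesssim M^{-4}T .
\end{equation}
Since $|\nabla F|\lesssim\ell R^3$, moving this sample to the nearest points of $R^{-4}\Z^2$ changes the left-hand side by $O(1/R)$. As $T\ge M^{60}$, we may assume that the sample lies in that grid.

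\medskip
\noindent\emph{Step 5: conclusion.} The map $x\mapsto[x]_v$ is $1$-Lipschitz, and $M^{-7}v/\ell\lesssim M^{-4}T$. Using \eqref{eq:sample}, then \eqref{eq:good}, and then \eqref{eq:sample} again, we obtain
\begin{align*}
\sigma(\mathcal A)\ge\sum_I[X_I(s_I)]_v
&\ge\sum_I[U_I(s_I)]_v-O(M^{-4}T)\\
&\ge\sum_I\big\langle[U_I]_v\big\rangle-O(M^{-4}T)
\ge\sum_I\big\langle[X_I]_v\big\rangle-O(M^{-4}T).
\end{align*}
By \eqref{eq:mean}, this is $\gtrsim M^{-3}T$ when $H$ is large.
\end{proof}

\subsection{Exponential sums near a random set of directions}

The measure carried by a whole configuration is too spread out for Proposition~\ref{UP} to be useful. We therefore cut it into small patches, after choosing a scale at which low frequencies are negligible. We write $\Omega(h)$ for the $h$-neighbourhood of $\Omega\subset\Sp$.

\begin{prop}\label{sums}
Let $\beta\in[1/4,1/2]$, and let $\Omega\subset\Sp$ satisfy $|\Omega(h)|\ge h^{\eta^2/3}$ for all small $h$. Almost surely, the following holds for all large $N$. For every configuration of $N$ points, with uniform probability measure $\mu$, there is $H\in[1,N^{1-2\beta+2\eta}]$ such that the set
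\[
\mathcal V=\big\{m:\ 0<|m|\le3N^\beta H,\ \ \dist(\arg m,\phi(\Omega))\le N^{20\eta}H^{-3/2}\big\}
\]
satisfies $\sigma(\mathcal V)\ge N^{-4\eta}H$.
\end{prop}

\begin{proof}
For each power of two $H$, take $G=\Omega(H^{-3/2})$. Then $|G|\ge M^{-\eta/2}$ for large $H$. By the Borel--Cantelli lemma, almost surely \eqref{eq:UP} holds for all $\mu$, for all large $H$ and all admissible $Y$. We fix such an outcome.

\medskip
\noindent\emph{Choice of scale.} Let $Y$ and $H_0$ be the largest powers of two not exceeding $N^\beta$ and $N^{1-2\beta+2\eta}$, respectively. Among the powers of two in $[1,H_0]$, let $H$ maximize $T(HY)/H^{1+\eta}$. Put $R=HY$ and $M=H^\eta$. Then
\begin{equation}\label{eq:max}
T(hY)\le(h/H)^{1+\eta}\,T(R)\qquad(h=1,2,4,\dots,H).
\end{equation}
Moreover $T(H_0Y)\gtrsim H_0^2Y^2/N\gtrsim H_0N^{2\eta}$, so that $T(R)\gtrsim N^\eta H$. In particular, $T(R)\ge2H$ for large $N$.

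If $H\le N^\eta$, the angular condition in $\mathcal V$ is void, and $\sigma(\mathcal V)\ge T(R)-1\ge H$. So assume that $H>N^\eta$. Then $H$ is large and $Y\le H^{1/\eta}$, so \eqref{eq:UP} is available.

\medskip
\noindent\emph{Localization.} Put $W=M^{31}H^{-1/2}Y$, so that $W\le Y\le R/(2M)$. Let $\psi\ge0$ be the product of two Fej\'er kernels of order $\lceil W/2\rceil$, normalized in $L^2(\T^2)$. Then $\widehat\psi$ is supported in $B(W)$, and
\[
\sum_k|\widehat\psi(k)|^2=1,\qquad|\widehat\psi(k)|^2\lesssim W^{-2}.
\]
For $z\in\T^2$, consider the positive measure $\mu_z=\psi(\cdot-z)\mu$, and let $\sigma_z$ and $T_z$ be the associated quantities. By Parseval's identity in $z$,
\[
\int_{\T^2}|\widehat{\mu_z}(m)|^2\,dz=\sum_k|\widehat\psi(k)|^2\,|\widehat\mu(m-k)|^2 .
\]
We apply \eqref{eq:UP} to $\mu_z$ and integrate in $z$. First, using \eqref{eq:double},
\[
\int\sigma_z(\mathcal A)\,dz\le\sigma(\mathcal A+B(W)),
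\qquad
\int T_z(R)\,dz\ge T(R/2)\gtrsim T(R).
\]
Next we use $W\le Y$ and \eqref{eq:max}. With $h$ running over the powers of two in $[1,4H/M]$,
\[
\int\Theta(\mu_z)\,dz\lesssim\sum_{|m|\le2R/M}\frac R{|m|+Y}|\widehat\mu(m)|^2
\lesssim\sum_h\frac Hh\,T(hY)\lesssim M^{-\eta}\,T(R).
\]
After division by $c_1|G|$, this is $O(M^{-\eta/2}T(R))$. Finally, by \eqref{eq:max} with $h=1$,
\[
M^{60}Y^2\int|\widehat{\mu_z}(0)|^2\,dz\lesssim M^{60}Y^2W^{-2}\,T(Y)=M^{-2}H\,T(Y)\le M^{-2}\,T(R).
\]
Both negative terms in \eqref{eq:UP} are therefore negligible, and
\[
\sigma(\mathcal A+B(W))\gtrsim M^{-4}T(R)\ge M^{-4}H .
\]

Every $m\in\mathcal A+B(W)$ satisfies $0<|m|\le3R$. Its direction lies within $2WM/R=2M^{32}H^{-3/2}$ of $\phi(G)$, and $\phi(G)$ lies within $2H^{-3/2}$ of $\phi(\Omega)$. Since $M\le N^{0.52\eta}$, for large $N$ we conclude that $\mathcal A+B(W)\subset\mathcal V$ and $\sigma(\mathcal V)\ge N^{-4\eta}H$.
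\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorems~\ref{fifths} and~\ref{main}]
Apply Proposition~\ref{sums} with $\Omega=G_C$ and $\beta=2/5$. By \eqref{eq:near} for $C_\phi$, every $m\in\mathcal V$ satisfies
\[
w_{C_\phi}(m)\gtrsim\min\big\{(N^{2/5}H)^{-3},\ (N^{2/5}H)^{-4}N^{-40\eta}H^3\big\}.
\]
Since $H\le N^{1/5+2\eta}$, formula \eqref{eq:parseval} gives
\[
\cD_2(\cP,C_\phi)\gtrsim\min\big\{N^{4/5-4\eta}H^{-2},\ N^{2/5-44\eta}\big\}=N^{2/5-44\eta}.
\]
Letting $\eta\to0$ along a sequence proves the lower bound in Theorem~\ref{fifths}. The upper bound is \eqref{eq:corner}. Theorem~\ref{main} follows from Theorem~\ref{third} and from Theorem~\ref{fifths} applied to $C^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dir}]
Choose $\eta\le\min\{\delta/14,1/100\}$ and put $s=1-\eta^2/3$. Then Proposition~\ref{sums} applies to $\Omega$, and we take $\beta=1/4$. Let
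\[
t=\min\{\pi/2,\ N^{20\eta}H^{-3/2}\}.
\]
Since $H\le N^{1/2+2\eta}$, we have $t\ge1/(N^{1/4}H)$. Choose $O(1/t)$ directions in $\phi(\Omega)$ that form a $t$-net of this set. For each such $\theta$, let $Q_\theta$ be a square of side $1/2$ with a side in the direction $\theta$.

The measure $S_{Q_\theta}$ has an atom of mass $1$ at $\theta$, and every $m\in\mathcal V$ has direction within $2t$ of the net. Lemma~\ref{weight}, whose constants are the same for all the $Q_\theta$, gives
\[
\sum_\theta w_{Q_\theta}(m)\gtrsim\min\{|m|^{-2},\,|m|^{-4}t^{-2}\}\gtrsim N^{-1}H^{-4}t^{-2}\qquad(m\in\mathcal V).
\]
By \eqref{eq:parseval}, one of these squares satisfies
\[
\cD_2(\cP,Q_\theta)\gtrsim N^{1-4\eta}H^{-3}t^{-1}\ge N^{1-24\eta}H^{-3/2}\ge N^{1/4-27\eta}.
\]
So some homothetic copy of it has discrepancy $\gtrsim N^{1/8-\delta}$.

For the last assertion, let $\Omega$ consist of the directions whose slope is an irrational number in $(0,1)$ with all partial quotients at most $b$. This is a Cantor set of dimension less than $1$, and its Hausdorff dimension tends to $1$ as $b\to\infty$ \cite{Jar}. Both slopes $\alpha$ of an admissible rectangle have bounded partial quotients. Counting column by column, the discrepancy of the $n\times n$ grid reduces, up to $O_b(1)$, to a bounded number of sums $\sum_i(\{i\alpha+x\}-\frac12)$ over $O(n)$ consecutive integers. These are $O_b(\log2n)$ by \cite[Ch.~2]{KN}. Writing $N$ as a sum of four squares gives $D_\Omega(N)\lesssim\log N$.
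\end{proof}

\subsection{The discrepancy of most bendings}\label{most}

The $\varepsilon$-bendings form a compact metric space $\mathcal H_\varepsilon$ under the uniform distance. A category argument like the one in \cite[Sec.~2.1]{Ber26} now produces polynomial oscillations among bodies that all have comparable chords.

\begin{thm}
For every $\phi\in\mathcal H_\varepsilon$ outside a meagre set,
\[
\liminf_{N\to\infty}\frac{\log\cE(N,C^*_\phi)}{\log N}=\frac13,
\qquad
\limsup_{N\to\infty}\frac{\log\cE(N,C^*_\phi)}{\log N}=\frac25 .
\]
\end{thm}

\begin{proof}
By Theorem~\ref{third} and \eqref{eq:corner}, both limits always lie in $[1/3,2/5]$.

Consider the bendings with $\|\phi'-1\|_\infty<\varepsilon$ that are induced by a non-singular integer matrix on each of finitely many arcs covering $\Sp$. They are dense in $\mathcal H_\varepsilon$. Indeed, approximate a given bending by a smooth one with $\|\phi'-1\|_\infty<\varepsilon$. On a fine mesh of rational directions, move its values to very close rational directions. Then interpolate by maps that are affine in the coordinates $\tan\theta$ or $\cot\theta$.

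For such a $\phi$ and any $k\in\Z^2\setminus\{0\}$, the direction $\phi^{-1}(\arg k)$ is that of an integer vector of length $O_\phi(|k|)$. Hence $S_{C^*_\phi}$ has bounded density and vanishes within distance $c_\phi\rho(k)$ of $\arg k$. The grid estimate of Subsection~\ref{upper} applies, so $C^*_\phi$ has exponent $1/3$. Composing $\phi$ with a very small random bending, we see from Theorem~\ref{fifths} that the bendings with exponent $2/5$ are dense too.

The body $C^*_\phi$ depends continuously on $\phi$ in the Hausdorff metric, and $\cE(N,\cdot)$ is continuous in that metric \cite[Sec.~2.1]{Ber26}. So, for each $n$, the condition ``$\cE(N,C^*_\phi)<N^{1/3+1/n}$ for some $N>n$'' defines an open dense set. The same holds for ``$\cE(N,C^*_\phi)>N^{2/5-1/n}$ for some $N>n$''. Baire's theorem completes the proof.
\end{proof}

\section{The limits of positive definite functions}\label{S4}

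We prove Theorem~\ref{lp}. Put $C=C^*_\phi$, fix $\eta\in(0,1/100]$, and let $N$ be large. We shall construct a finitely supported even function $h\colon\Z^2\to\R$ with $h\le1$ and $h(0)=1$ such that
\begin{equation}\label{eq:cert}
\sum_mh(m)e(m\cdot x)\le N\quad\text{for all }x,
\qquad
\sum_{m\ne0}w_C(m)(1-h(m))\lesssim N^{-2/3+5\eta}.
\end{equation}
This suffices. Indeed, let $f$ and $F$ be as in the definition of $\mathcal L$. Since $F\ge0$, Parseval's identity and the first inequality give $\sum_mf(m)h(m)\le Nf(0)$. Therefore
\[
NF(0)-N^2f(0)\le N\sum_{m\ne0}f(m)(1-h(m))\le N\sum_{m\neq0}w_C(m)(1-h(m))\lesssim N^{1/3+5\eta}.
\]

\subsection{Geometric construction}

Put $L=\log^2N$. We claim that, for $1\le n\le N$, every arc of length $\pi/n$ contains an arc of length $\approx1/(nL^2)$ on which $S_C$ vanishes. Since $\phi$ is bi-Lipschitz, it is enough to prove the corresponding statement for $C^*$.

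Let $\theta$ be the midpoint of the arc, and let $Q^2=AnL$ with $A$ a large constant. Minkowski's theorem gives $k\ne0$ with $|k|\le2Q$ and $\dist(\arg k,\theta)\le2/(|k|Q)$. Note that $\rho(k)\ge c_0/(|k|^2L)\gtrsim1/(Q^2L)$. If this distance is at most $\rho(k)/2$, then $S_{C^*}$ vanishes within $\rho(k)/2$ of $\theta$. Otherwise $|k|\gtrsim Q/L$, so $\arg k$ lies within $O(L/Q^2)=O(1/(An))$ of $\theta$. In both cases the claim follows.

Let $R_1$ and $R_2$ be powers of two with $R_1\approx N^{1/2-\eta}$ and $R_2\approx N^{2/3}$. For each power of two $R\in(R_1,R_2]$, split $\Sp$ into $n_R=\lceil R^2N^{2\eta-1}\rceil$ equal arcs, and in each choose a subarc as in the claim. Let $b_R\ge0$ be a smooth function, supported in the middle thirds of these subarcs, with mean value $1$ on each of the $n_R$ arcs. We may arrange that $|b_R^{(i)}|\lesssim L^2(n_RL^2)^i$ for $0\le i\le8$.

Let $\omega$ be a smooth non-increasing function that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\zeta(r)=\omega(r)-\omega(2r)\ge0$, and define
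\[
h(\xi)=\omega(|\xi|/R_1)+\sum_Rh_R(\xi),
\qquad
h_R(\xi)=\zeta(|\xi|/R)\,\big(1-b_R(\arg\xi)\big).
\]
Then $h(0)=1$, and
\[
1-h(\xi)=1-\omega(|\xi|/R_2)+\sum_R\zeta(|\xi|/R)\,b_R(\arg\xi)\ge0 .
\]

\subsection{Fourier estimates}

By (b), we have $w_C(m)\lesssim|m|^{-3}$ everywhere, and $w_C(m)\lesssim|m|^{-4}n_R^2L^4$ wherever $b_R(\arg m)\ne0$. Hence
\[
\sum_{m\ne0}w_C(m)(1-h(m))\lesssim R_2^{-1}+\sum_RR^{-2}n_R^2L^6\lesssim N^{-2/3+5\eta},
\]
which is the second inequality in \eqref{eq:cert}.

For the first, note that $\sum_m\omega(|m|/R_1)\lesssim N^{1-2\eta}$. Let $g(s)=\int_\R\zeta(|r|)\,|r|\,e(rs)\,dr$, which is an even Schwartz function. In polar coordinates, the inverse Fourier transform of $h_R$ is
\[
\check h_R(x)=R^2\int_{\Sp}\big(1-b_R(\theta)\big)\,g\big(R\,x\cdot u(\theta)\big)\,d\theta .
\]
The first factor has a periodic primitive bounded by $\pi/n_R$. The second has total variation at most $\|g'\|_1$. Integrating by parts gives $|\check h_R(x)|\lesssim R^2/n_R\le N^{1-2\eta}$.

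Moreover $n_R/R\lesssim N^{-1/3+2\eta}$, so the derivatives of $h_R$ of order $8$ are $O(N^{-2})$. Its support has area $O(N^{4/3})$, and therefore $|\check h_R(x)|\lesssim|x|^{-8}$. Poisson summation now gives
\[
\Big|\sum_mh_R(m)e(m\cdot x)\Big|\lesssim N^{1-2\eta}.
\]
There are $O(\log N)$ values of $R$, so the first inequality in \eqref{eq:cert} holds for large $N$. As $\eta$ is arbitrarily small, Theorem~\ref{lp} follows.

\appendix
\section{Auxiliary results}

\begin{proof}[Proof of Lemma~\ref{weight}]
The function $w_C$ is continuous and positive, so we may assume that $r$ is large. Put $\lambda=1/r$. By Lemma~\ref{chord}, we must show that
\[
\min\{\Lambda(t),\lambda/t\}\lesssim\gamma_C(\theta,\lambda)\lesssim\Lambda(t)+\lambda/t .
\]
Choose coordinates in which $u(\theta)=(0,1)$ and $C$ rests on the horizontal axis. Let $K$ be the length of $K_C(\theta,\lambda)$, and fix a disc contained in $C$. Joining a lowest point of $C$ to this disc shows that $K\gtrsim\lambda$. In view of this and of the monotonicity of $\Lambda$, it suffices to treat $t\le\pi/4$.

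Let $\Gamma$ be the boundary arc on which an inner normal makes an angle of at most $t$ with $u(\theta)$, and let $\Lambda^+$ be its length. At the endpoints of $\Gamma$ there are supporting lines of slopes $\pm\tan t$. Hence $K\le\Lambda^++2\lambda/t$.

Conversely, take a subarc of $\Gamma$ of length $x=\min\{\Lambda^+,\lambda/t\}$ that contains a lowest point of $C$. Its endpoints have height at most $x\sin t\le\lambda$, and their abscissas differ by at least $x/\sqrt2$. Move them towards the centre of the disc until they reach height $\lambda$. Each moves by $O(\lambda)$, so $K\ge x/\sqrt2-O(\lambda)$. Together with $K\gtrsim\lambda$, this gives $K\gtrsim x$.

The same estimates hold for $\theta+\pi$, with a length $\Lambda^-$. Since $\Lambda(t)=\Lambda^++\Lambda^-$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{CM}]
In coordinates adapted to $\mathcal R$, whose half-sides we call $r_1$ and $r_2$, let
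\[
\Phi(\xi)=(1-|\xi_1|/r_1)_+\,(1-|\xi_2|/r_2)_+ .
\]
Then $\frac14\mathbf 1_{\mathcal R/2}\le\Phi\le\mathbf 1_{\mathcal R}$. The inverse Fourier transform $\check\Phi$ is non-negative, is $O_{\mathcal R}\big((1+x_1^2)^{-1}(1+x_2^2)^{-1}\big)$, and satisfies $\check\Phi(0)=|\mathcal R|/4$. By Poisson summation,
\[
\sum_m\Phi(m-\xi)\,|\widehat\mu(m)|^2=\iint\sum_{n\in\Z^2}\check\Phi(x-y+n)\,e\big(\xi\cdot(x-y+n)\big)\,d\mu(x)\,d\mu(y).
\]
The right-hand side is largest at $\xi=0$, which gives the first assertion. For the second, take $\xi=0$ and keep only the terms with $x=y$ and $n=0$.
\end{proof}

\end{document}
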